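# Arbitrarily large groups with a given automorphism group, without V = L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharzadeh, Golshani, Herden and Shelah proved under $V=\mathbf L$ that if $L\cong\operatorname{Aut}(H)$ for one group $H$ with $|H|>2^{|L|+\aleph_0}$, then there are arbitrarily large such $H$. We prove this in ZFC for every $L$ smaller than the first fixed point of the beth function. We prove it for all $L$ unless there is an inner model with a Woodin cardinal. In both cases we obtain $2^\lambda$ groups in every sufficiently large cardinality $\lambda$. Under $V=\mathbf L$ we obtain $2^\lambda$ groups for every $\lambda>2^{|L|+\aleph_0}$, regular or singular.

## 1. Introduction

Throughout, $L$ is a group, $\kappa=|L|+\aleph_0$ and $\mu=2^\kappa$.

**Previous results.** Asgharzadeh, Golshani, Herden and Shelah [1] ask which groups $L$ are automorphism groups of arbitrarily large groups. Their answer [1, Corollary 1.4] is the best result I know for general $L$:

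> Assume $V=\mathbf L$. If $L\cong\operatorname{Aut}(H)$ with $|Z(H)|>\mu$, then for every regular $\lambda>\mu$ some group of cardinality $\lambda$ has automorphism group $L$.

Since $|H/Z(H)|\le|L|$, the hypothesis is equivalent to $|H|>\mu$. Their construction uses $\diamondsuit$ on a non-reflecting stationary subset of each target cardinal $\lambda$. They expect a ZFC version for $\lambda<\aleph_{\omega_1\cdot\omega}$, which is Shelah's limit for almost free groups with trivial dual [12]. In ZFC, unit groups of cotorsion-free rings are known to be automorphism groups of arbitrarily large abelian groups [3].

**Seeds.** An abelian group is *cotorsion-free* if it contains no copy of $\mathbb Z/p$, $\mathbb Q$ or the $p$-adic integers $J_p$. For a set $\Pi$ of primes, *$\Pi$-divisible* means $p$-divisible for all $p\in\Pi$.

A *seed* for $L$ is a triple $(H,K,\Pi)$, where $H$ is a group with $L\le\operatorname{Aut}(H)$, $K\ne0$ is an $L$-invariant subgroup of $Z(H)$, and the following hold.

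* **(S1)** $K$ is $\Pi$-divisible, and the largest $\Pi$-divisible subgroup $W$ of $Z(H)$ is cotorsion-free.
* **(S2)** $\operatorname{Hom}(H/K,K)=0$.
* **(S3)** Let $\Lambda\subseteq\operatorname{End}(K)$ be the ring generated by $L$ and the $1/p$ for $p\in\Pi$. Every automorphism of $H$ that acts on $K$ as a unit of $\Lambda$ lies in $L$.

The *size* of the seed is $|H|$. By (S3), $\operatorname{Inn}(H)\le L$.

**New results.** Let $\Phi$ be the least cardinal with $\beth_\Phi=\Phi$. It is larger than $\aleph_{\omega_1\cdot\omega}$. Put $S^\rho_\omega=\{\alpha<\rho:\operatorname{cf}\alpha=\omega\}$.

**Theorem A (ZFC).** *Suppose that one of the following holds.*

* *(i) $|L|<\Phi$. In this case put $\rho=\Phi^+$.*
* *(ii) For some regular $\rho>\mu$, the set $S^\rho_\omega$ has a non-reflecting stationary subset.*

*Then the following are equivalent.*

* *(a) $L\cong\operatorname{Aut}(H)$ for some group $H$ with $|H|>\mu$.*
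* *(b) $L$ has a seed of size at most $\mu$.*
* *(c) For every cardinal $\lambda\ge\beth_{\rho+1}$ there are $2^\lambda$ pairwise non-isomorphic groups of cardinality $\lambda$ with automorphism group $L$.*

*The groups in (c) can be chosen with the same subgroup $\operatorname{Inn}\le L$ as the group in (a) or (b).*

Condition (ii) follows from $\square_\chi$ for a single $\chi\ge\mu$. So it holds for every $L$ if there is no inner model with a Woodin cardinal (see [10]). Neither case uses a prediction principle or an assumption on cardinal arithmetic.

**Theorem B.** *Assume $V=\mathbf L$, or just that $2^{\mu^+}=\mu^{++}$ and $\diamondsuit(S)$ holds for a non-reflecting stationary $S\subseteq S^{\mu^+}_\omega$. Then (a) implies the conclusion of (c) for every cardinal $\lambda>\mu$.*

This contains the result of [1] quoted above. It adds all singular cardinals and gives the largest possible number of groups.

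Both the construction of [1] and ours preserve the group of inner automorphisms. In that form, some set-theoretic hypothesis is necessary.

**Theorem C.** *Suppose there is a strongly compact cardinal. Then some group $L$ has a seed $(H_0,K,\Pi)$ of size at most $|L|$ such that every $H$ with $\operatorname{Aut}(H)\cong L$ and $\operatorname{Inn}(H)\cong\operatorname{Inn}(H_0)$ has $|H|\le\mu$. For each cardinal $\chi>\mu$ there is a forcing extension in which such $H$ exist in all sufficiently large cardinalities, but in no cardinality in $(\mu,\chi]$.*

I do not know whether ZFC alone proves, for every $L$, that (a) yields arbitrarily large groups. I also make no claim of $\lambda$-freeness.

**Method.** We replace almost free groups by reduced products, whose homomorphisms into cotorsion-free groups were studied by Dugas and Göbel [5]. The main new tool is a ZFC vanishing theorem for these homomorphisms (Theorem 3.4). Counting central automorphisms and enlarging the centre are ideas from [1].

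**Conventions.** Hom always refers to group homomorphisms, also between modules. For torsion-free $X$ we write $\mathbb QX=\mathbb Q\otimes X$. We use the following standard facts [6]. Cotorsion-free groups are closed under subgroups, products and extensions. A cotorsion-free group $C$ satisfies $\bigcap_{n\ge1} nC=0$. It receives no nonzero homomorphism from an algebraically compact group, such as $\widehat{\mathbb Z}$ or $\mathbb Z^\omega/\mathbb Z^{(\omega)}$.

## 2. Seeds

**Proposition 2.1.** *If $L=\operatorname{Aut}(H)$ and $|H|>\mu$, then $(H,K,\Pi)$ is a seed for suitable $K$ and $\Pi$. There is also a seed of size at most $\mu$ with the same inner automorphisms.*

*Proof.* Put $Z=Z(H)$, and choose $H_0\le H$ with $|H_0|\le\kappa$ and $H=H_0Z$. Call a homomorphism $f:H\to Z$ *square-zero* if $f\circ f=0$. For such $f$, the map $x\mapsto xf(x)$ is an automorphism with inverse $x\mapsto xf(x)^{-1}$. So there are at most $\kappa$ square-zero maps. We deduce:

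$$|\operatorname{Hom}(Z,C)|\le\mu\quad\text{if } C\le Z \text{ is isomorphic to }\mathbb Z/p,\ \mathbb Z(p^\infty),\ \mathbb Q\text{ or }J_p.\tag{1}$$

Indeed, the restriction map to $\operatorname{Hom}(H_0\cap Z,C)\times\operatorname{End}(C)$ has at most $\mu$ values. Each $f$ in its kernel extends to the square-zero map $hz\mapsto f(z)$, where $h\in H_0$ and $z\in Z$.

Let $\Pi=\{p:|Z/pZ|\le\mu\}$ and $D=\mathbb Z[1/p:p\in\Pi]$. Let $W$ be the largest $\Pi$-divisible subgroup of $Z$.

*The index of $W$ is at most $\mu$.* Choose $B\le Z$ with $|B|\le\mu$ and $Z/B$ $\Pi$-divisible. Every element of $Z/B$ is the image of $1$ under a homomorphism $D\to Z/B$. The homomorphisms that lift to $Z$ form a subgroup of index at most $|\operatorname{Ext}(D,B)|\le\mu^{\aleph_0}=\mu$. Lifts take values in $W$. Hence $|Z/(B+W)|\le\mu$, and so $|Z/W|\le\mu$.

*$W$ is cotorsion-free.* Suppose $W$ has $p$-torsion. Then $p\in\Pi$ by (1), so $W$ contains $\mathbb Z(p^\infty)$. As this group is injective, (1) gives $|Z[p]|\le\mu$. It follows that the torsion subgroup of $W$, and hence the torsion subgroup $tZ$ of $Z$, has size at most $\mu$.

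Thus $\bar Z=Z/tZ$ has rank greater than $\mu$. By (1) and injectivity, $Z$ contains neither $\mathbb Q$ nor any $\mathbb Z(p^\infty)$. So $W$ is torsion-free and reduced.

Suppose $J_p\le W$. Then $p\notin\Pi$, since $J_p[1/p]$ is divisible. So $\bar Z$ has more than $\mu$ homomorphisms to $\mathbb Z/p$. They all lift to $J_p$ because $\operatorname{Ext}(\bar Z,J_p)=0$. This contradicts (1).

*Choice of $K$.* The group ring $D[L]$ acts on $W$. Let $T\le W$ be generated by the images of those square-zero maps $H\to W$ whose image has size at most $\mu$. Then $|T|\le\mu$. Embed $T$ in a divisible group $T^*$ of size at most $\mu$, and extend the embedding to $g:W\to T^*$. Put
$$K=\{x\in W: g(rx)=0\text{ for all }r\in D[L]\}.$$
This is a $D[L]$-submodule with $K\cap T=0$ and $|W/K|\le\mu^\kappa=\mu$. Hence $|H/K|\le\mu$ and $K\ne0$.

A homomorphism $H/K\to K$ gives a square-zero map whose image has size at most $\mu$. That image lies in $K\cap T=0$, which proves (S2). Condition (S3) is trivial, so $(H,K,\Pi)$ is a seed.

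*A small seed.* Choose an $L$-invariant $H_2\le H$ of size at most $\mu$ on which $L$ acts faithfully, with $H_2K=H$. Choose a faithful $\Lambda$-submodule $K_1\le K$ of size at most $\mu$ containing $H_2\cap K$. Put $H_1=H_2K_1$. Then
$$H_1\cap K=K_1,\qquad H_1/K_1\cong H/K,\qquad Z(H_1)=Z\cap H_1.$$
So $(H_1,K_1,\Pi)$ satisfies (S1) and (S2), with the same ring $\Lambda$ and the same inner automorphisms. If $\alpha\in\operatorname{Aut}(H_1)$ acts on $K_1$ as a unit $r\in\Lambda$, then $hk\mapsto\alpha(h)\,r(k)$ is a well-defined automorphism of $H=H_1K$. It lies in $L$, which proves (S3). ∎

Now fix any seed $(H,K,\Pi)$, with $W$ and $\Lambda$ as in the definition, and put $A=H/K$. Since $\Lambda\le K^K$, the group $\Lambda$ is cotorsion-free and $\operatorname{Hom}(A,\Lambda)=0$.

For a $\Lambda$-module $X\supseteq K$, let $X^+$ be the sum of the abelian groups $W$ and $X$ amalgamated over $K$. A homomorphism on $X$ is *scalar* if it is multiplication by an element of $\Lambda$. Call $X$ a *rigid extension* if

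* **(R1)** $\operatorname{Hom}(A,X/K)=0$;
* **(R2)** every homomorphism $X\to X^+$ is scalar.

Let $H_X$ be the central product of $H$ and $X$ over $K$. The group $L$ acts on $X$ through $\Lambda$, and therefore acts faithfully on $H_X$.

**Lemma 2.2.** *Every isomorphism $H_X\to H_{X'}$ maps $X$ into $X'^+$. If $X$ is a rigid extension, then $\operatorname{Aut}(H_X)=L$ and $\operatorname{Inn}(H_X)=\operatorname{Inn}(H)$.*

*Proof.* Let $C$ be the largest $\Pi$-divisible subgroup of $Z(H_X)=Z(H)+X$. It contains $W+X=X^+$. Both $K$ and $(C\cap Z(H))/K\cong C/X$ are $\Pi$-divisible, so $C\cap Z(H)\le W$. Thus $C=X^+$, which gives the first assertion.

Let $X$ be rigid and $\alpha\in\operatorname{Aut}(H_X)$. By (R2) for $\alpha$ and $\alpha^{-1}$, the map $\alpha$ acts on $X$ as a unit $r\in\Lambda$. The composite
$$H\xrightarrow{\ \alpha\ }H_X\longrightarrow H_X/H\cong X/K$$
kills $K$, so it is trivial by (R1). The same holds for $\alpha^{-1}$, so $\alpha(H)=H$.

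By (S3), $\alpha$ agrees on $H$ with some $\ell\in L$. The image of $\ell$ in $\Lambda\subseteq\operatorname{End}(K)$ is $r$, so $\alpha=\ell$ on $X$ too. The last assertion holds because $X$ is central. ∎

## 3. A vanishing theorem for reduced products

A sequence $(x_n)_{n<\omega}$ in a power $M^I$ of an abelian group is *point-finite* if, for each $i\in I$, only finitely many $x_n(i)$ are nonzero.

**Lemma 3.1.** *Let $f:M^I\to C$ be a homomorphism, with $C$ cotorsion-free, and let $(x_n)$ be point-finite.*

1. *If $f(x_n)=0$ for all $n$, then $f(\sum x_n)=0$.*
2. *If $f(x_n)=w$ for all $n$, then $w=0$.*

*Proof.* In (1), the map $(k_n)\mapsto f(\sum k_nx_n)$ factors through $\mathbb Z^\omega/\mathbb Z^{(\omega)}$, so it is zero. For (2), apply (1) to the sequence $(x_n-x_{n+1})$, whose sum is $x_0$. ∎

The proof of the next lemma uses the gambler's strategy of doubling the stake after each loss.

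**Lemma 3.2.** *Let $\theta$ be infinite, let $C$ be cotorsion-free with $|C|\le\theta$, and let $f:\mathbb Z^I\to C$ be a homomorphism. Put*
$$\mathcal N=\{S\subseteq I:f(\mathbb Z^S)=0\}.$$
*Then $\mathcal N$ is a $\sigma$-ideal, there is no family of $\theta^+$ pairwise disjoint sets outside $\mathcal N$, and $|\mathcal P(I)/\mathcal N|\le2^\theta$.*

*Proof.* The first assertion follows from Lemma 3.1(1). The second follows from Lemma 3.1(2) and the pigeonhole principle.

Suppose $|\mathcal P(I)/\mathcal N|>2^\theta$. We choose $\varepsilon_\alpha\in\{0,1,-1\}^I$ and $d_\alpha\in\mathbb Z^I$ by recursion on $\alpha<\theta^+$. Let $R_\alpha$ be the subring of $\mathbb Z^I$ generated by the earlier $d_\beta$ and the characteristic functions of the fibres of the earlier $\varepsilon_\beta$.

There are at most $2^\theta$ maps $R_\alpha\to C$. So there are sets $S,S'$ with $S\triangle S'\notin\mathcal N$ and $f(a1_S)=f(a1_{S'})$ for all $a\in R_\alpha$. Put $\varepsilon_\alpha=1_S-1_{S'}$, and choose $d_\alpha$ supported in $S\triangle S'$ with $f(d_\alpha)\ne0$. Thus $f(R_\alpha\varepsilon_\alpha)=0$.

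Pass to an increasing subsequence, reindexed by $\omega$, on which $f(d_n)$ has a constant value $w\ne0$.

Fix $n$. Call the nonzero terms of $(\varepsilon_m(i))_{m>n}$ the *tosses* at $i$. For $k\ge0$ and $m>n$, let $a_{k,m}$ be the characteristic function of the set where $\varepsilon_{n+1},\dots,\varepsilon_{m-1}$ take the value $-1$ exactly $k$ times and never take the value $1$. Put
$$y_k=\sum_{m>n}d_na_{k,m}\varepsilon_m .$$
At each point at most one summand is nonzero, and $d_na_{k,m}\in R_m$. Hence $f(y_k)=0$ by Lemma 3.1(1). If there are more than $k$ tosses at $i$ and the first $k$ equal $-1$, then $y_k(i)$ is $d_n(i)$ times the next toss. Otherwise $y_k(i)=0$.

Let $E$ be the set of points with infinitely many tosses, all equal to $-1$. The sequence $z_k=y_k+d_n1_E$ is point-finite, and $f(z_k)=f(d_n1_E)$ for all $k$. By Lemma 3.1(2) this value is $0$. Therefore
$$p_n=d_n-d_n1_E-\sum_{k\ge0}2^kz_k\qquad\text{satisfies}\qquad f(p_n)=w.$$

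The function $p_n$ vanishes on $E$. It also vanishes wherever some toss equals $1$, because $-(1+2+\dots+2^{k-1})+2^k=1$. So $p_n(i)\ne0$ implies that $\{m:\varepsilon_m(i)\ne0\}$ is finite. It also implies $d_n(i)\ne0$, so this finite set contains $n$. Hence $(p_n)$ is point-finite, and Lemma 3.1(2) gives $w=0$, a contradiction. ∎

Let $\mathcal N$ be a proper $\sigma$-ideal on $I$. Sets outside $\mathcal N$ are *positive*, and "a.e." refers to $\mathcal N$. For a set $E$, let $[E]$ be the number of functions $I\to E$ modulo a.e. equality. This depends only on $|E|$, and $[2]=|\mathcal P(I)/\mathcal N|$.

The next lemma uses the rank method of Galvin and Hajnal [8]. Here $V_\gamma$ is the cumulative hierarchy.

**Lemma 3.3.** *If $\gamma$ is an infinite ordinal and $\delta=[\gamma]$, then $[V_\gamma]\le\beth_{\delta^++1}$.*

*Proof.* Fix a positive set $S$. Call a family of functions *$S$-separated* if any two members differ a.e. on $S$. On functions $I\to\gamma+1$, the relation "$v<u$ a.e. on $S$" is well-founded, since $\mathcal N$ is a $\sigma$-ideal. Its ranks $\|u\|$ are less than $\delta^+$. Define $\chi_0=\delta$ and $\chi_{\alpha+1}=2^{2^{\chi_\alpha}}$, taking suprema at limits.

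We claim that an $S$-separated family of functions $h$ with $h(i)\in V_{u(i)}$ a.e. on $S$ has size at most $\chi_{\|u\|}$. We use induction on $\|u\|$.

Split the family into at most $\delta$ classes according to the function $v(i)=\operatorname{rank}h(i)$, taken a.e. on $S$. For each class we have $\|v\|<\|u\|$. It suffices to show that the class has size at most $2^{2^\chi}$, where $\chi=\chi_{\|v\|}$.

Suppose it has distinct members $h_\xi$ for $\xi<(2^{2^\chi})^+$. Well-order $V_\gamma$. For a.e. $i\in S$, let $\Delta_{\xi\eta}(i)\in V_{v(i)}$ be the least element of $h_\xi(i)\triangle h_\eta(i)$. Colour a triple $\xi<\eta<\zeta$ by the partition of $S$, modulo $\mathcal N$, according to whether $\Delta_{\xi\eta}$ is less than, equal to, or greater than $\Delta_{\eta\zeta}$. There are at most $\delta\le\chi$ colours. The Erdős–Rado theorem gives a homogeneous set of order type $\chi^+$, which we reindex by $\chi^+$.

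The part "greater" is null. Otherwise $\Delta_{01}(i)>\Delta_{12}(i)>\cdots$ at some point $i$. The part "equal" is null as well. Otherwise $\Delta_{12}(i)=\Delta_{23}(i)=\Delta_{13}(i)$ at some point, all three being equal to $\Delta_{01}(i)$. But three sets cannot differ pairwise at the same element.

So the functions $\Delta_{\xi,\xi+1}$, for $\xi<\chi^+$, are increasing a.e. on $S$. They are therefore $S$-separated, contrary to the induction hypothesis for $v$. This proves the claim.

For one $S$ in each positive class, choose a maximal $S$-separated family of functions $I\to V_\gamma$. The union $\mathcal H$ of these families has size at most $\chi_{\delta^+}=\beth_{\delta^+}$. If $h,h':I\to V_\gamma$ differ on a positive set, then by maximality $h$ agrees with some $g\in\mathcal H$ on a positive subset of it. So $h$ is determined a.e. by the classes of the sets $\{i:h(i)=g(i)\}$, for $g\in\mathcal H$. Hence $[V_\gamma]\le\delta^{|\mathcal H|}\le\beth_{\delta^++1}$. ∎

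For regular $\rho$, let $M^{<\rho}\le M^\rho$ consist of the functions with bounded support. Call a regular cardinal $\rho>\theta$ *$\theta$-good* if
$$\operatorname{Hom}(\mathbb Z^\rho/\mathbb Z^{<\rho},C)=0\quad\text{for every cotorsion-free $C$ with }|C|\le\theta .$$

**Theorem 3.4.** *Let $\theta$ be infinite.*

1. *If $\theta<\Phi$, then $\Phi^+$ is $\theta$-good.*
2. *If $\rho>\theta$ is regular and $S^\rho_\omega$ has a non-reflecting stationary subset, then $\rho$ is $\theta$-good.*

*Proof.* In (1) put $\rho=\Phi^+$. Suppose that a nonzero $f:\mathbb Z^\rho\to C$ kills $\mathbb Z^{<\rho}$. The ideal $\mathcal N$ of Lemma 3.2 is then proper and contains all bounded sets.

(1) Put $\gamma_0=\aleph_0$ and $\gamma_{n+1}=\beth_{\gamma_n}=|V_{\omega+\gamma_n}|$, so that $\Phi=\sup_n\gamma_n$. By Lemma 3.2, $[\gamma_0]\le[2]^{\aleph_0}\le2^\theta<\Phi$. By Lemma 3.3 and induction, $[\gamma_n]<\Phi$ for all $n$.

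Choose injections $e_\alpha:\alpha\to\Phi$ for $\alpha<\rho$. Put $h_\xi(\alpha)=e_\alpha(\xi)$ for $\xi<\alpha$, and $h_\xi(\alpha)=0$ otherwise. These $\rho$ functions differ pairwise a.e. For each $\xi$, some set $\{\alpha:h_\xi(\alpha)<\gamma_n\}$ is positive. For $\rho$ many $\xi$, the number $n$ and the class of this set are the same. The corresponding functions $\min(h_\xi,\gamma_n)$ show that $[\gamma_n]\ge\rho$, a contradiction.

(2) Let $S$ be the stationary set. For each $\delta\in S$ choose an increasing cofinal map $\eta_\delta:\omega\to\delta$. We use a standard consequence of non-reflection [6, Chapter VII]: for every $\alpha<\rho$, the ladders $\eta_\delta$ with $\delta\in S\cap\alpha$ have pairwise disjoint tails. So there is $g_\alpha:S\cap\alpha\to\omega$ such that $\delta\mapsto\eta_\delta(g_\alpha(\delta))$ is injective.

For $\delta\in S$, choose $n_\delta$ such that $B_\delta=\{\alpha>\delta:g_\alpha(\delta)=n_\delta\}$ is positive. By Fodor's lemma, $\eta_\delta(n_\delta)$ is constant for $\rho$ many $\delta$. The corresponding sets $B_\delta$ are pairwise disjoint, contrary to Lemma 3.2. ∎

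## 4. Constructing rigid extensions

**Theorem 4.1.** *Let $(H,K,\Pi)$ be a seed for $L$, and let $\theta\ge|H|+|L|+2^{\aleph_0}$. Let $\rho$ be $\theta$-good, and let $\tau$ be a cardinal with $\operatorname{cf}\tau=\rho$ and $2^{<\tau}=\tau$. Then for every $\lambda\ge2^\tau$ there are $2^\lambda$ rigid extensions of cardinality $\lambda$ such that $\operatorname{Hom}(X,X'^+)=0$ for any two distinct ones $X,X'$.*

Put $\nu=2^\tau$ and $G=\Lambda^\rho/\Lambda^{<\rho}$. The proof has four steps.

### Step 1. The reduced product

**Lemma 4.2.**

1. *$G$ is cotorsion-free and $\operatorname{Hom}(A,G)=0$.*
2. *$\operatorname{Hom}(G,W)=\operatorname{Hom}(G,\Lambda)=0$.*
3. *Every homomorphism from $G$ to a direct sum $\bigoplus_jC_j$ of cotorsion-free groups has image in a finite subsum.*

*Proof.* (1) Given a subgroup of size at most $\theta$, choose representatives of its elements. All its additive relations hold among these representatives beyond some $\alpha<\rho$. Truncating them embeds the subgroup in $\Lambda^\rho$. Both assertions follow.

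(2) For $x\in\Lambda^\rho$, the map $a\mapsto ax$ induces a homomorphism $\mathbb Z^\rho/\mathbb Z^{<\rho}\to G$ whose image contains the class of $x$. Now use that $\rho$ is $\theta$-good.

(3) This is a form of Chase's lemma. Regard the homomorphism as a map $f$ on $\Lambda^\rho$. Let $\mathcal I$ be the ideal of sets $S$ for which $f(\Lambda^S)$ lies in a finite subsum.

We claim that no decreasing sequence of sets $S_n\notin\mathcal I$ has empty intersection. Otherwise choose $x_n\in\Lambda^{S_n}$ and $j_n$ with $f(x_n)_{j_n}\ne0$ and $f(x_m)_{j_n}=0$ for $m<n$. Choose positive integers $k_0\mid k_1\mid\cdots$ with $k_nf(x_n)_{j_n}\notin k_{n+1}C_{j_n}$. Then $f(\sum k_nx_n)$ is nonzero at every $j_n$, which is impossible.

In particular, by taking unions of tails, there is no infinite disjoint family outside $\mathcal I$. So if $\rho\notin\mathcal I$, then $\mathcal P(\rho)/\mathcal I$ has an atom. The atom defines an ultrafilter disjoint from $\mathcal I$, which is countably complete by the claim and contains no bounded set. Taking limits along it gives a nonzero map $\mathbb Z^\rho/\mathbb Z^{<\rho}\to\mathbb Z$. This contradicts goodness. ∎

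### Step 2. A module with few homomorphisms

We use a tree module; compare [11]. Choose a strictly increasing sequence of ordinals $(\tau_\alpha)_{\alpha<\rho}$ cofinal in $\tau$. Let $\mathcal T$ be the tree whose level $\alpha$ consists of all functions $\tau_\alpha\to2$. Let $J$ be the set of all functions $\tau\to2$. Thus $|\mathcal T|=\tau$ and $|J|=\nu$.

For $j\in J$, let $P_j\cong\Lambda^\rho$ consist of the elements of $\Lambda^{\mathcal T}$ supported on the branch $\{j{\restriction}\tau_\alpha:\alpha<\rho\}$. Put $P=\sum_jP_j$. Let $P^b\le P$ consist of the elements that vanish at all sufficiently high levels. Distinct branches eventually separate, so
$$P/P^b=\bigoplus_{j\in J}G_j,\qquad G_j\cong G .$$
We have $|P|=\nu$. Also $|P^b|\le\tau$, because $|\Lambda|^{|\alpha|}\le2^{<\tau}=\tau$ for $\alpha<\rho$. Put
$$B=K\oplus P^b,\qquad Q=K\oplus P,\qquad Q^+=W\oplus P .$$

Let $\pi=(\pi_j):\mathbb QQ^+\to\bigoplus_j\mathbb QG_j$ be the natural map. The *support* of $y\in\mathbb QQ^+$ is the finite set $\{j:\pi_j(y)\ne0\}$.

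Let $e\in P^b$ be the characteristic function of one node. Choose a list $(b_j)_{j\in J}$ in which each element of $B$ occurs $\nu$ times. Partition $\rho$ into unbounded sets $I_k$, for $k<\omega$, and let $x_{jk}\in P_j$ be the characteristic function of $I_k$. Define
$$z_{jk}=\begin{cases}x_{jk}+b_j&k\text{ even},\\ x_{jk}+e&k\text{ odd},\end{cases}\qquad M_j=\sum_k\Lambda z_{jk}\le Q.$$

The value of $\sum_lr_lz_{jl}$ at a sufficiently high node of branch $j$, with level in $I_k$, is $r_k$. So the $z_{jk}$ form a basis of $M_j$. Moreover, if $w\in M_j$ and $\pi_j(w)\in nG_j$, then $w\in nM_j$. This gives the following rule.

**Support rule.** *Let $y=q+\sum_jw_j/n_j$ be a finite sum with $q\in Q^+$ and $w_j\in M_j$. Then $w_j/n_j\in Q$ for every $j$ outside the support of $y$.*

For a family $\mathbf n=(n_j)_{j\in J}$ of positive integers, put
$$Q_{\mathbf n}=Q^++\sum_jn_j^{-1}M_j .$$
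The map $\pi$ sends $Q_{\mathbf n}$ into $\bigoplus_jn_j^{-1}G_j$. By the support rule its kernel there is $W\oplus P^b$. So $Q_{\mathbf n}$ is cotorsion-free.

Let $f:G\to Q_{\mathbf n}$ be a homomorphism. By Lemma 4.2(3), all its values have support in one finite set. By the support rule, a nonzero multiple of $f$ maps into $Q^+\le W\times\Lambda^{\mathcal T}$. So $f=0$ by Lemma 4.2(2).

Now put
$$\mathcal E=\bigcup_{\mathbf n}\operatorname{Hom}(Q,Q_{\mathbf n})\subseteq\operatorname{Hom}(Q,\mathbb QQ^+).$$
The union is directed, so $\mathcal E$ is a group. Since $Q/B=\bigoplus_jG_j$, a member of $\mathcal E$ that vanishes on $B$ is zero. Hence $|\mathcal E|\le\nu^\tau=\nu$.

### Step 3. Eliminating the non-scalar homomorphisms

Let $C_j=\{z_{jk},\ z_{jk}-z_{j,k+1}:k<\omega\}$. For $c\in C_j$, evaluation at a suitable node shows that $\Lambda c$ is a direct summand of the group $Q^+$. Therefore
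$$\bigcap_{n\ge1}(nQ^++\Lambda c)=\Lambda c.\tag{2}$$

**Lemma 4.3.** *If $\varphi\in\mathcal E$ is not scalar, then for $\nu$ many $j$ there is $c\in C_j$ with $\varphi(c)\notin\mathbb Q\Lambda c$.*

*Proof.* Suppose not, and let $b\in B$. There is $j$ with $b_j=b$ and $\varphi(c)\in\mathbb Q\Lambda c$ for all $c\in C_j$. By independence of the $z_{jk}$, a single $r\in\mathbb Q\Lambda$ satisfies $\varphi(z_{jk})=rz_{jk}$ for all $k$.

Choose $m\ge1$ with $mr\in\Lambda$, and put $\psi=m\varphi-mr\in\mathcal E$. Then $\psi(x_{jk})=-\psi(b)$ for even $k$, and $\psi(x_{jk})=-\psi(e)$ for odd $k$. Lemma 3.1(2), applied to $\psi{\restriction}P_j$, gives $\psi(b)=\psi(e)=0$.

Thus $\varphi(e)=re$, so $r$ does not depend on $b$. By the support rule $re\in Q^+$, so $r\in\Lambda$. Now $\varphi-r\in\mathcal E$ vanishes on $B$. Hence $\varphi=r$, a contradiction. ∎

We assign to each $j\in J$ an element $c_j\in C_j$ and an integer $n_j\ge1$. First reserve distinct indices $j(i,n)$, for $1\le i\le5$ and $n\ge1$. To $j=j(i,n)$ assign $c_j=z_{j0}$ and $n_j=n$.

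Next, treat the non-scalar members of $\mathcal E$ in a sequence of length at most $\nu$. Each stage assigns finitely many indices, so at each stage fewer than $\nu$ have been assigned. At the stage for $\varphi$, do the following.

* By Lemma 4.3, choose an unassigned $j$ and $c\in C_j$ with $y=\varphi(c)\notin\mathbb Q\Lambda c$.
* Assign $(z_{l0},1)$ to each unassigned $l\ne j$ in the support of $y$. Let $m$ be the product of the $n_l$ over all $l\ne j$ in that support.
* By (2), choose $n$ with $my\notin nQ^++\Lambda c$. Assign $(c,n)$ to $j$.

At the end, assign $(z_{j0},1)$ to every remaining $j$. Define the $\Lambda$-modules
$$Y=Q+\sum_{j\in J}\Lambda c_j/n_j,\qquad Y_0=Q+\sum_{j\text{ not reserved}}\Lambda c_j/n_j .$$
By the support rule, the kernel of $\pi$ on $Y$ is $B$. In particular $Y\cap W=K$, so $Y^+=Y+W\subseteq Q_{\mathbf n}$.

**Lemma 4.4.** *Every homomorphism $Y_0\to Y^+$ is scalar. Also $\operatorname{Hom}(A,Y/K)=\operatorname{Hom}(A,Y)=0$.*

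*Proof.* Let $\varphi:Y_0\to Y^+$ be non-scalar. As $Y_0/Q$ is torsion, $\varphi{\restriction}Q$ is a non-scalar member of $\mathcal E$. With the notation of its stage, $y/n=\varphi(c/n)\in Y^+$. The support rule gives $my/n\in Q^++\Lambda c/n$. This contradicts the choice of $n$.

For the second assertion, the chain $0\le K\le B\le Y$ has as factors $K$, $P^b$ and a subgroup of $\bigoplus_jn_j^{-1}G_j$. None of them receives a nonzero homomorphism from $A$. ∎

### Step 4. All larger cardinalities

This step is a version of the "Shelah elevator"; see Corner [2]. We use the following published theorem, in the special case of the field $\mathbb Q$.

> **Subspace theorem** ([2], [7]; by [9], four subspaces suffice). For every infinite $\lambda$ there are $2^\lambda$ systems $(\mathsf V;\mathsf V_1,\dots,\mathsf V_5)$, each a $\mathbb Q$-space of dimension $\lambda$ with five subspaces, with the following property. A linear map between two of them that respects the five subspaces is zero if the systems are distinct, and is a rational scalar if they coincide.

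Let $\lambda\ge\nu$ and take such a system. Choose free abelian groups $F_0\le\mathsf V$ and $F_i\le\mathsf V/\mathsf V_i$ that span these spaces. Let $F$ consist of the elements of $F_0$ that map into every $F_i$. Then $F$ is free and spans $\mathsf V$. With $U_i=F\cap\mathsf V_i$, each $F/U_i$ is free. Put
$$X=F\otimes Y_0+\sum_{i,n}U_i\otimes\Lambda c_{j(i,n)}/n\ \subseteq\ F\otimes Y .$$

Fix a basis of $F$ and a member $v_0$ of it. Identify $K$ with $v_0\otimes K$. Then $|X|=\lambda$ and $X^+=X+v_0\otimes W\subseteq F\otimes Y^+$. Since $X/K$ embeds in $(Y/K)\oplus Y^{(\lambda)}$, Lemma 4.4 gives (R1).

Let $X'$ be built from a second system, possibly the same one, and let $\varphi:X\to X'^+$ be a homomorphism. For $u\in F$, each coordinate of the map $y\mapsto\varphi(u\otimes y)$ on $Y_0$ is scalar by Lemma 4.4. Evaluating at $e$ shows that only finitely many of these scalars are nonzero. So there is an additive map $t:F\to F'\otimes\Lambda$ with
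$$\varphi(u\otimes y)=t(u)y .$$
This formula determines $\varphi$ on all of $X$, by torsion-freeness.

Let $u\in U_i$ and $j=j(i,n)$. Applying $1\otimes\pi_j$ to $t(u)c_j/n\in X'^+$ gives
$$t(u)\pi_j(c_j)\in n(F'\otimes G_j)+U_i'\otimes\Lambda\pi_j(c_j).$$
The submodule $\Lambda\pi_j(c_j)\cong\Lambda$ is a pure subgroup of $G_j$, and $F'/U_i'$ is free. So the image of $t(u)$ in $(F'/U_i')\otimes\Lambda$ is divisible by $n$. This holds for all $n$, and hence $t(U_i)\subseteq U_i'\otimes\Lambda$.

Therefore, for every $\mathbb Q$-linear $g:\mathbb Q\Lambda\to\mathbb Q$, the map $(1\otimes g)t$ extends to a linear map respecting the five subspaces. If the systems are distinct, all these maps vanish, so $\varphi=0$.

If the systems coincide, let $r\in\Lambda$ be the $v_0$-coefficient of $t(v_0)$. Then $(1\otimes g)t$ is the scalar $g(r)$ for every $g$. So $t(u)=u\otimes r$ for all $u$, and $\varphi=r$. This proves (R2) and Theorem 4.1. ∎

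### Proof of Theorem A

Proposition 2.1 gives (a)⇒(b), and (c)⇒(a) is trivial. Assume (b). By Theorem 3.4, $\rho$ is $\mu$-good; in case (i), note that $|L|<\Phi$ implies $\mu<\Phi$. Apply Theorem 4.1 with $\theta=\mu$ and $\tau=\beth_\rho$. By Lemma 2.2 the resulting groups $H_X$ are pairwise non-isomorphic, have automorphism group $L$, and have the required inner automorphisms. ∎

**Remark.** Let $H$ be as in (a), and suppose $|H|<\Phi$ in case (i), or $|H|<\rho$ in case (ii). We may then use $H$ itself as the seed, with $\theta=|H|$. The groups in (c) then contain $H$ as a characteristic subgroup, and restriction to $H$ is an isomorphism of automorphism groups.

## 5. Proof of Theorem B

Fix a seed of size at most $\mu$. Diamond implies $2^\mu=\mu^+$. So Theorems 3.4(2) and 4.1, with $\theta=\mu$ and $\rho=\tau=\mu^+$, cover every $\lambda\ge\mu^{++}$.

For $\lambda=\mu^+$ we use the classical diamond construction of Eklof–Mekler and Dugas–Göbel (see [6]). Note that $\diamondsuit(S)$ allows $S$ to be split into $\mu^+$ disjoint stationary sets, each carrying diamond. Taking unions along an antichain in $\mathcal P(\mu^+)$, we get $2^{\mu^+}$ subsets of $S$, each carrying diamond, with pairwise stationary differences. Fix one of them, say $E$.

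**The chain.** We build a continuous chain $(X_\alpha)_{\alpha<\mu^+}$ of $\Lambda$-modules of size at most $\mu$, starting from $X_0=K$. We require that $X_\beta/X_\alpha$ be free whenever $\alpha<\beta$ and $\alpha\notin E$. Non-reflection preserves this at limit stages. Each $X_\alpha^+$ is then the direct sum of $W$ and a free module, so it is cotorsion-free.

For $\alpha\notin E$, put $X_{\alpha+1}=X_\alpha\oplus\Lambda e_\alpha$.

For $\delta\in E$, choose successor ordinals $\alpha_1<\alpha_2<\cdots$ cofinal in $\delta$. Write $X_{\alpha_{n+1}}=X_{\alpha_n}\oplus\Lambda e_{\alpha_n}\oplus F_n$ with $F_n$ free. Given $b\in X_\delta$ and $s=\sum_{n\ge1}n!\,k_n\in\widehat{\mathbb Z}$, form $X_{\delta+1}$ by adjoining generators $a_n$, for $n\ge1$, subject to
$$a_n=(n+1)a_{n+1}+e_{\alpha_n}+k_nb .$$
Then $X_{\delta+1}/X_\delta\cong\mathbb Q\Lambda$. If $b\in X_{\alpha_m}$, then $X_{\delta+1}/X_{\alpha_m}\cong\bigoplus_{n\ge m}(\Lambda a_n\oplus F_n)$. So the freeness requirement is preserved.

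**Choice of $b$ and $s$.** If diamond predicts a non-scalar homomorphism $\varphi:X_\delta\to X_\delta^+$, we choose $b,s$ so that $\varphi$ has no extension $X_{\delta+1}\to X_{\delta+1}^+$. Otherwise we take $b=0$ and $s=0$.

To see that the choice is possible, suppose that $\varphi$ extends for all $b,s$. Work in the rational span of the $\mathbb Z$-adic completion of $X_\delta^+$. For all $b,s$, the image of $a_1$ gives $r_{b,s}\in\mathbb Q\Lambda$ with
$$\sum_nn!\,\varphi(e_{\alpha_n})+s\varphi(b)\equiv\sum_nn!\,r_{b,s}e_{\alpha_n}+s\,r_{b,s}b\pmod{\mathbb QX_\delta^+}.$$
Subtract the congruence for $b=0$, $s=0$, and compare $e_{\alpha_n}$-coordinates for large $n$. This gives $r_{b,s}=r_{0,0}=:r$. Hence $s(\varphi(b)-rb)\in\mathbb QX_\delta^+$ for all $s$.

The group $X_\delta^+$ is cotorsion-free and pure in its completion, so $\varphi(b)=rb$ for all $b$. Taking $b=e_0$ gives $r\in\Lambda$. Thus $\varphi$ is scalar, a contradiction.

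**Rigidity.** Put $X=\bigcup_\alpha X_\alpha$. The image of a homomorphism $A\to X/K$ lies in some free module $X_\alpha/K$, so (R1) holds.

Suppose $\psi:X\to X^+$ is not scalar. As $|\Lambda|\le\mu$, its restrictions to all large $X_\alpha$ are non-scalar. Diamond predicts one of them, at some $\delta\in E$, as a map $X_\delta\to X_\delta^+$. Since $X_{\delta+1}/X_\delta$ is divisible and $X/X_{\delta+1}$ is reduced, $\psi$ maps $X_{\delta+1}$ into $X_{\delta+1}^+$. This contradicts the construction. So (R2) holds, and $\operatorname{Aut}(H_X)=L$ by Lemma 2.2.

**Non-isomorphism.** The quotient $H_X/H_{X_\alpha}\cong X/X_\alpha$ is reduced exactly when $\alpha\notin E$. Any two filtrations of a group of size $\mu^+$ agree on a club, so $H_X$ determines $E$ modulo nonstationary sets. Different choices of $E$ therefore give non-isomorphic groups. ∎

## 6. Proof of Theorem C

Let $\sigma$ be strongly compact. We use Dugas's theorem [4]: an abelian group $C$ with $\operatorname{Hom}(C,\mathbb Z)=0$ is a sum of subgroups of size less than $\sigma$ with the same property.

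Here is the short argument. Each $x\in C$ lies in a subgroup of size less than $\sigma$ all of whose homomorphisms to $\mathbb Z$ kill $x$. Otherwise a limit along a fine $\sigma$-complete ultrafilter would give a homomorphism $C\to\mathbb Z$ not killing $x$. Now close under these subgroups in $\omega$ steps.

Let $U$ be the direct sum of one copy of each abelian group of size less than $\sigma$ with no nonzero homomorphism to $\mathbb Z$. Let $N=\operatorname{Alt}(5)\wr U$ be the restricted wreath product. It is centreless, with abelianization $U$. Put $H_0=N\times\mathbb Z$ and $L=\operatorname{Aut}(H_0)$. Then $(H_0,\mathbb Z,\varnothing)$ is a seed of size at most $|L|$, and $\operatorname{Inn}(H_0)\cong N$.

Suppose that $\operatorname{Aut}(H)\cong L$, that $H/Z\cong N$ for $Z=Z(H)$, and that $|H|>\mu$. A surjection $f:H\to\mathbb Z$ would give more than $\mu$ square-zero maps $x\mapsto f(x)z$, for $z\in Z\cap\ker f$. So $\operatorname{Hom}(H^{\rm ab},\mathbb Z)=0$, and $H^{\rm ab}$ is a sum of images of $U$.

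The commutator subgroup $H'$ has size at most $\kappa$, and there is an exact sequence
$$0\to Z\cap H'\to Z\to H^{\rm ab}\to U\to0 .$$
Homomorphisms $U\to Z$ give square-zero maps, so there are at most $\kappa$ of them. Hence
$$|\operatorname{Hom}(U,H^{\rm ab})|\le|\operatorname{Hom}(U,Z)|\cdot|\operatorname{Ext}(U,Z\cap H')|\cdot|\operatorname{End}(U)|\le\mu .$$
Thus $|H^{\rm ab}|\le\mu$ and $|H|\le\mu$, a contradiction. This proves the first assertion.

For the second, add a $\square_\chi$-sequence by the standard forcing with initial segments. This adds no new $\chi$-sequences of ground-model elements. So it changes neither $\mu$, nor the seed, nor the groups of size at most $\chi$ and their automorphisms. Hence there is still no such $H$ with $\mu<|H|\le\chi$. But condition (ii) now holds with $\rho=\chi^+$, so Theorem A supplies such $H$ in all sufficiently large cardinalities. ∎

## References

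1. M. Asgharzadeh, M. Golshani, D. Herden, S. Shelah, *On groups well represented as automorphism groups of groups*, J. Commut. Algebra 17 (2025), 251–270. Numbering follows arXiv:2407.09279.
2. A. L. S. Corner, *Fully rigid systems of modules*, Rend. Sem. Mat. Univ. Padova 82 (1989), 55–66.
3. A. L. S. Corner, R. Göbel, *Prescribing endomorphism algebras, a unified treatment*, Proc. London Math. Soc. (3) 50 (1985), 447–479.
4. M. Dugas, *On reduced products of abelian groups*, Rend. Sem. Mat. Univ. Padova 73 (1985), 41–47.
5. M. Dugas, R. Göbel, *On radicals and products*, Pacific J. Math. 118 (1985), 79–104.
6. P. C. Eklof, A. H. Mekler, *Almost Free Modules: Set-theoretic Methods*, revised edition, North-Holland, 2002.
7. B. Franzen, R. Göbel, *The Brenner–Butler–Corner theorem and its applications to modules*, in Abelian Group Theory (Oberwolfach), Gordon and Breach, 1987, 209–227.
8. F. Galvin, A. Hajnal, *Inequalities for cardinal powers*, Ann. of Math. 101 (1975), 491–498.
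9. R. Göbel, W. May, *Four submodules suffice for realizing algebras over commutative rings*, J. Pure Appl. Algebra 65 (1990), 29–43.
10. R. Jensen, J. Steel, *K without the measurable*, J. Symbolic Logic 78 (2013), 708–734.
11. J. Šaroch, *Approximations and Mittag-Leffler conditions: the tools*, Israel J. Math. 226 (2018), 737–756.
12. S. Shelah, *Quite free complicated abelian groups, PCF and black boxes*, Israel J. Math. 240 (2020), 1–64; arXiv:1404.2775.
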